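\documentclass{amsart}

\title{Unimodularity and the adjoints of the tensor product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{bbm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\eval}{\mathrm{ev}}
\newcommand{\rev}{\mathsf{rev}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\act}{\mathbin{\triangleright}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
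\newcommand{\ZC}{\mathcal{Z}(\mathcal{C})}

\begin{document}

\begin{abstract}
  A theorem of Shimizu says that a finite tensor category $\cC$ is unimodular precisely when the forgetful functor $U: \ZC \to \cC$ is Frobenius, and gives six more criteria in terms of the adjoints of $U$. We give a short proof of this theorem in its original generality. The functor $U$ is precomposition with the tensor product $\cC \boxtimes \cC^{\rev} \to \cC$, so its adjoints are precompositions with the adjoints of the tensor product. No coends, monads, internal algebras or Nakayama functors are needed. As an application, we remove the assumption that the unit object is simple from two of the criteria.
\end{abstract}

\maketitle

\section{Introduction}

A locally compact group is unimodular when its left Haar measure is also right invariant, and a finite-dimensional Hopf algebra is unimodular when its left integrals are also right integrals. In both settings the failure of unimodularity is measured by a character. For a Hopf algebra, it can also be detected by adjoint functors: by a result of Caenepeel, Militaru and Zhu \cite{CMZ}, unimodularity amounts to the forgetful functor from Yetter-Drinfeld modules to modules being {\em Frobenius}, that is, having isomorphic left and right adjoints.

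In a finite tensor category $\cC$, the role of the character is played by the distinguished invertible object $D$ of Etingof, Nikshych and Ostrik \cite{ENO}. Shimizu \cite{S-unimod} proved that $D$ measures the difference between a left adjoint $L$ and a right adjoint $R$ of the forgetful functor $U$ from the center $\ZC$ to $\cC$, and deduced a list of criteria for $D \cong \one$. The purpose of this paper is to give a simpler proof of his theorem.

Section~\ref{sec:prelim} contains the standard material that we need, with proofs. In particular, we recall that $\ZC$ is the category of module endofunctors of $\cC$ over $\cE = \cC \boxtimes \cC^{\rev}$, and that $\cC$ is the category of module functors from $\cE$ to $\cC$. In these terms $U$ is the functor $F \mapsto F \circ T$, where $T: \cE \to \cC$ is the tensor product.

The proof itself occupies Section~\ref{sec:main}. Taking right adjoints twice gives a chain
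\begin{equation}
  \label{eq:intro-chain}
  T \ \dashv \ H \ \dashv \ G,
\end{equation}
and the definition of $D$ unwinds to $D \cong G(\one \boxtimes \one)$. Precomposition reverses adjunctions, so \eqref{eq:intro-chain} yields $(-) \circ G \dashv (-) \circ H \dashv (-) \circ T$. This chain reads
\begin{equation*}
  U(-) \otimes D \ \dashv \ L \ \dashv \ U,
\end{equation*}
and all of the criteria follow from it. Our hypotheses are those of \cite{S-unimod}: the base field is arbitrary, the unit object need not be simple, and $\cE$ is assumed to be rigid, which is automatic over a perfect field.

\begin{theorem*}[Theorem~\ref{thm:main}; {\cite[Theorem 4.10]{S-unimod}}]
  Consider the conditions:
  \begin{enumerate}
  \item $\cC$ is unimodular;
  \item $L \cong R$;
  \item $L(V^*) \cong L(V)^*$ naturally in $V \in \cC$;
  \item $R(V^*) \cong R(V)^*$ naturally in $V \in \cC$;
  \item $L(\one) \cong L(\one)^*$;
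  \item $R(\one) \cong R(\one)^*$;
  \item $\Hom_{\ZC}(\one, L(\one)) \ne 0$;
  \item $\Hom_{\ZC}(R(\one), \one) \ne 0$.
  \end{enumerate}
  The first four are equivalent. If $\one \in \cC$ is simple, then all eight are equivalent.
\end{theorem*}

In Section~\ref{sec:application} we show that (1)--(6) are equivalent even if $\one$ is not simple.

Let us compare this with the earlier approaches. The proof in \cite{S-unimod} identifies $\cE$ with a category of left exact functors, writes the algebra $A = H(\one)$ as a coend, computes its multiplication, and matches it with the central monad of Day and Street \cite{DS}. The Barr-Beck theorem is then used to pass from $\ZC$ to $A$-bimodules. The later description of the center by $A$-modules in $\cC$ \cite{S-ribbon,S-monad} avoids the last step, but still rests on the coend and its multiplication. A different route is to apply to $U$ the general formula comparing the two adjoints of a tensor functor \cite{S-relative}, which also follows from the theory of Nakayama functors \cite{FSS}. Besides that formula, one then needs the exactness of $R$ and the unimodularity of $\ZC$ \cite{ENO}. In the proof below, $A$ is only an object, and the only facts about $\ZC$ that are used are its definition and its rigidity.

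The ingredients of our proof are known. The description of $\ZC$ by module functors is found in \cite[Corollary 3.35]{EO} and \cite[Proposition 7.13.8]{EGNO}. The object $G(\one \boxtimes \one)$ is the value at $\one$ of the relative Serre functor of $\cC$ over $\cE$; see \cite[Definition 4.22]{FSS} and \cite[Lemma 3.3]{S-Serre}. The work closest to ours is that of Fuchs, Galindo, Jaklitsch and Schweigert \cite[\S4]{FGJS}. They treat the objects of an exact module category as 1-morphisms in a bicategory, with duals given by internal Homs and double duals by relative Serre functors (see also Schaumann's appendix to \cite{ES}). The chain \eqref{eq:intro-chain} is an instance of their picture. What we add is the observation that precomposing with this one chain already proves Shimizu's theorem. None of the results mentioned in this paragraph or the previous one is assumed below.

\section{Preliminaries}
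\label{sec:prelim}

\subsection{Monoidal categories}

Our general reference is \cite{EGNO}. Associativity and unit constraints are omitted from the notation, and an object often stands for its identity morphism. We write $F \dashv G$ when $F$ is left adjoint to $G$.

In a rigid monoidal category, $V^*$ and ${}^*V$ are the left and the right dual of $V$, and $\eval_V: V^* \otimes V \to \one$ is the evaluation. The functors $(-)^*$ and ${}^*(-)$ are mutually quasi-inverse anti-equivalences, and there are adjunctions
\begin{equation*}
  (-) \otimes V \ \dashv \ (-) \otimes V^*
  \quad \text{and} \quad
  V \otimes (-) \ \dashv \ {}^*V \otimes (-).
\end{equation*}
A strong monoidal functor commutes with both dualities up to natural isomorphism.

\subsection{Monoidal center}

Let $\cC$ be a rigid monoidal category. An object of its {\em center} $\ZC$ is an object $M \in \cC$ together with a {\em half-braiding}, that is, a natural isomorphism $\sigma(X): M \otimes X \to X \otimes M$ satisfying
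\begin{equation}
  \label{eq:half-braiding}
  \sigma(X \otimes X') = (X \otimes \sigma(X')) \circ (\sigma(X) \otimes X').
\end{equation}
This forces $\sigma(\one) = \id$. Morphisms are those of $\cC$ that commute with the half-braidings. The category $\ZC$ is rigid monoidal, and the forgetful functor $U: \ZC \to \cC$ is strong monoidal \cite[\S7.13]{EGNO}.

\begin{lemma}[{\it cf.} {\cite[Lemma 3.5]{BV}}]
  \label{lem:duality}
  If $L \dashv U \dashv R$, then $L(V)^* \cong R(V^*)$ and $R(V)^* \cong L(V^*)$ naturally in $V \in \cC$.
\end{lemma}
\begin{proof}
  Apply the Yoneda lemma to the natural bijections
  \begin{align*}
    \Hom(M, L(V)^*) & \cong \Hom(L(V), {}^*M) \cong \Hom(V, {}^*U(M)) \\
    & \cong \Hom(U(M), V^*) \cong \Hom(M, R(V^*)), \\
    \Hom(R(V)^*, M) & \cong \Hom({}^*M, R(V)) \cong \Hom({}^*U(M), V) \\
    & \cong \Hom(V^*, U(M)) \cong \Hom(L(V^*), M). \qedhere
  \end{align*}
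\end{proof}

\subsection{Module categories}

Let $\cE$ be any monoidal category, and let $\cM$, $\cN$ and $\cK$ be left $\cE$-module categories with actions denoted by $\act$. A {\em module functor} $F: \cM \to \cN$ is a functor with a natural isomorphism $s_{E,M}: F(E \act M) \to E \act F(M)$ such that $s_{\one,M} = \id$ and
\begin{equation}
  \label{eq:module-functor}
  s_{E \otimes E', M} = (E \act s_{E',M}) \circ s_{E, E' \act M}.
\end{equation}
A morphism $(F,s) \to (F',s')$ is a natural transformation $\alpha$ with $s'_{E,M} \circ \alpha_{E \act M} = (E \act \alpha_M) \circ s_{E,M}$. We write $\Fun_{\cE}(\cM,\cN)$ for the resulting category and $\Nat_{\cE}$ for its sets of morphisms. Module functors and their morphisms compose as ordinary functors and natural transformations do.

Each $V \in \cM$ gives a module functor $T_V = (-) \act V: \cE \to \cM$, which depends functorially on $V$.

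\begin{lemma}
  \label{lem:free}
  For module functors $P, Q: \cE \to \cM$, the map $\alpha \mapsto \alpha_{\one}$ is a bijection $\Nat_{\cE}(P,Q) \to \Hom_{\cM}(P(\one), Q(\one))$.
\end{lemma}
\begin{proof}
  By \eqref{eq:module-functor}, $s_{-,\one}$ is an isomorphism of module functors $P \to T_{P(\one)}$. So we may take $P = T_V$ and $Q = T_W$. Their morphisms are exactly the families $\alpha_E = E \act f$ with $f: V \to W$.
\end{proof}

Part (a) of the next lemma is \cite[Corollary 2.13]{DSPS}, and Part (b) is the usual calculus of mates.

\begin{lemma}
  \label{lem:adjoint}
  Suppose that $\cE$ is rigid. Let $F: \cM \to \cN$ be a module functor whose underlying functor has a right adjoint $G$, with unit $\eta$ and counit $\varepsilon$.
  \begin{enumerate}
  \item[(a)] $G$ is a module functor in such a way that $\eta$ and $\varepsilon$ are morphisms of module functors.
  \item[(b)] For module functors $P: \cM \to \cK$ and $Q: \cN \to \cK$, there is a bijection
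    \begin{equation*}
      \Nat_{\cE}(P \circ G, Q) \cong \Nat_{\cE}(P, Q \circ F)
    \end{equation*}
    natural in $P$ and $Q$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (a) For $g: M \to G(N)$, put $g^{\flat} = \varepsilon_N \circ F(g)$. Define a natural morphism $t_{E,N}: E \act G(N) \to G(E \act N)$ by $t_{E,N}^{\flat} = (E \act \varepsilon_N) \circ s_{E,G(N)}$. Then $t_{\one,N} = \id$, and the naturality of $s$ gives $(t_{E,N} \circ (E \act g))^{\flat} = (E \act g^{\flat}) \circ s_{E,M}$. For $g = t_{E',N}$ and $g = \eta_M$, this yields
  \begin{equation*}
    t_{E,E' \act N} \circ (E \act t_{E',N}) = t_{E \otimes E',N},
    \quad
    t_{E,F(M)} \circ (E \act \eta_M) = G(s_{E,M}) \circ \eta_{E \act M}.
  \end{equation*}
  These equations and the definition of $t$ say that $t^{-1}$ is the required structure, once $t$ is known to be invertible. In a module category, $f \mapsto f^{\natural} = (\eval_E \act N) \circ (E^* \act f)$ is a bijection $\Hom(M, E \act N) \to \Hom(E^* \act M, N)$. For $f: M \to E \act G(N)$, the naturality of $s$ and \eqref{eq:module-functor} give
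  \begin{align*}
    ((t_{E,N} \circ f)^{\flat})^{\natural} \circ s_{E^*,M}
    & = \varepsilon_N \circ (\eval_E \act FG(N)) \circ s_{E^* \otimes E, G(N)} \circ F(E^* \act f) \\
    & = (f^{\natural})^{\flat}.
  \end{align*}
  Hence $f \mapsto t_{E,N} \circ f$ is bijective for every $M$, and $t_{E,N}$ is invertible.

  (b) The maps $\alpha \mapsto \alpha F \circ P \eta$ and $\beta \mapsto Q \varepsilon \circ \beta G$ are well defined by (a), and are mutually inverse by the triangle identities.
\end{proof}

\subsection{Finite tensor categories}

Fix a field $k$. A $k$-linear category is {\em finite abelian} if it is equivalent to the category of finite-dimensional modules over a finite-dimensional algebra. As in \cite{S-unimod}, a {\em finite tensor category} is a non-zero finite abelian category with a rigid monoidal structure whose tensor product is bilinear. Its tensor product is exact in each variable by rigidity. We quote two basic facts.

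\begin{enumerate}
\item[(F1)] A linear right exact functor between finite abelian categories has a right adjoint. This is a form of the Eilenberg-Watts theorem \cite[Corollary 1.9]{DSPS}.
\item[(F2)] If $\cC$ is finite abelian, then the Deligne product $\cC \boxtimes \cC$ exists and is finite abelian. For every linear abelian category $\mathcal{A}$, restriction along $\boxtimes$ is an equivalence from the category of linear right exact functors $\cC \boxtimes \cC \to \mathcal{A}$ to the category of functors $\cC \times \cC \to \mathcal{A}$ that are linear and right exact in each variable \cite[\S5]{Deligne}.
\end{enumerate}

By (F2), natural transformations between linear right exact functors on $\cC \boxtimes \cC$ can be defined, compared and tested for invertibility on the objects $X \boxtimes Y$.

\subsection{The center as a category of module functors}

Let $\cC$ be a finite tensor category, and from now on let $\cE = \cC \boxtimes \cC^{\rev}$. This is the category $\cC \boxtimes \cC$, with tensor product and action on $\cC$ that are linear and right exact in each variable and are given by
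\begin{equation*}
  (X \boxtimes Y) \otimes (X' \boxtimes Y') = (X \otimes X') \boxtimes (Y' \otimes Y),
  \quad
  (X \boxtimes Y) \act V = X \otimes V \otimes Y.
\end{equation*}

\begin{lemma}[{\it cf.} {\cite[Proposition 7.13.8]{EGNO}}]
  \label{lem:center}
  There is an equivalence $\Psi$ from $\ZC$ to $\Fun_{\cE}(\cC,\cC)$ that is given on underlying functors by $\Psi(M) = U(M) \otimes (-)$.
\end{lemma}
\begin{proof}
  For $(M,\sigma) \in \ZC$, use (F2) to equip $M \otimes (-)$ with the natural isomorphism $s$ such that
  \begin{equation}
    \label{eq:Psi}
    s_{X \boxtimes Y, V} = \sigma(X) \otimes V \otimes Y.
  \end{equation}
  By (F2), it suffices to check \eqref{eq:module-functor} for $E = X \boxtimes Y$ and $E' = X' \boxtimes Y'$, where it reduces to \eqref{eq:half-braiding}. A morphism $\alpha$ between two such module functors satisfies $\alpha_V = \alpha_{\one} \otimes V$, because it commutes with $s_{\one \boxtimes V, \one} = \id$. By \eqref{eq:Psi} and (F2), $f \otimes (-)$ is a morphism of module functors exactly when $f$ commutes with the half-braidings. We thus obtain a fully faithful functor $\Psi$.

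  Now let $(F,s)$ be any module endofunctor of $\cC$, and put $M = F(\one)$. After transporting $s$ along the isomorphisms $s_{\one \boxtimes V, \one}: F(V) \to M \otimes V$, we may assume that $F = M \otimes (-)$ and $s_{\one \boxtimes V, \one} = \id$. Then \eqref{eq:module-functor} with $E' = \one \boxtimes V$ gives
  \begin{equation*}
    s_{X \boxtimes Y, V} = s_{X \boxtimes (V \otimes Y), \one},
  \end{equation*}
  and in particular $s_{\one \boxtimes Y, V} = \id$. Put $\sigma(X) = s_{X \boxtimes \one, \one}$. By \eqref{eq:module-functor} with $E = \one \boxtimes W$ and $E' = X \boxtimes \one$, we have $s_{X \boxtimes W, \one} = \sigma(X) \otimes W$. Hence \eqref{eq:Psi} holds. Finally, \eqref{eq:module-functor} with $E = X \boxtimes \one$ and $E' = X' \boxtimes \one$ gives \eqref{eq:half-braiding}. Therefore $(F,s) = \Psi(M,\sigma)$.
\end{proof}

\section{Characterizations of unimodularity}
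\label{sec:main}

\subsection{General assumptions}

In the rest of the paper, $\cC$ is a finite tensor category over $k$ for which $\cE = \cC \boxtimes \cC^{\rev}$ is rigid. This is the standing assumption (4.1) of \cite{S-unimod}. It is satisfied whenever $k$ is perfect \cite[Proposition 5.17]{Deligne}.

\subsection{The definition of unimodularity}

The module functor $T = T_{\one}: \cE \to \cC$ sends $X \boxtimes Y$ to $X \otimes Y$. By (F1), it has a right adjoint $H$, which is by definition the internal Hom functor $\underline{\Hom}(\one,-)$. Put $A = H(\one)$. Since $H$ is a module functor by Lemma~\ref{lem:adjoint}, we have
\begin{equation}
  \label{eq:H}
  H(V) = H((V \boxtimes \one) \act \one) \cong (V \boxtimes \one) \otimes A
\end{equation}
naturally in $V$. So $H$ is linear and right exact, and (F1) and Lemma~\ref{lem:adjoint} apply again. We obtain adjunctions of module functors
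\begin{equation*}
  T \ \dashv \ H \ \dashv \ G.
\end{equation*}
We set $D = G(\one \boxtimes \one)$. For $E \in \cE$ and $V \in \cC$, there are natural bijections
\begin{equation}
  \label{eq:D}
  \Hom_{\cC}(E \act V, D)
  \cong \Hom_{\cE}(E \otimes H(V), \one \boxtimes \one)
  \cong \Hom_{\cE}(E, H(V)^*).
\end{equation}

\begin{lemma}
  \label{lem:D}
  Up to isomorphism, $D$ is the unique object of $\cC$ such that $(D \boxtimes \one) \otimes A$ and $A^*$ are isomorphic objects of $\cE$.
\end{lemma}
\begin{proof}
  For $V = \one$, \eqref{eq:D} reads $\Hom_{\cE}(E, H(D)) \cong \Hom_{\cE}(E, A^*)$. Thus $H(D) \cong A^*$, which is the stated condition by \eqref{eq:H}. Uniqueness holds because any $W \in \cC$ is recovered from $H(W)$ by $\Hom_{\cC}(-, W) \cong \Hom_{\cE}(- \boxtimes \one, H(W))$.
\end{proof}

The distinguished invertible object is defined in \cite{ENO} and \cite[Definition 4.1]{S-unimod} by the same isomorphism, which is there required to respect certain $A$-module structures as well. By the uniqueness in Lemma~\ref{lem:D}, that object is our $D$. The following definition therefore agrees with theirs.

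\begin{definition}
  We call $\cC$ {\em unimodular} when $D \cong \one$.
\end{definition}

We check that $D$ deserves its name. The computation is adapted from that of \cite[Lemma 4.3]{S-unimod}.

\begin{lemma}
  \label{lem:invertible}
  We have $D \otimes D^* \cong \one \cong {}^*D \otimes D$. Consequently, $(-) \otimes D$ is an autoequivalence of $\cC$.
\end{lemma}
\begin{proof}
  Since $H(D) \cong A^*$, \eqref{eq:D} for $V = D$ gives
  \begin{equation*}
    \Hom_{\cC}(E \act D, D) \cong \Hom_{\cE}(E, A^{**})
    \cong \Hom_{\cE}({}^{**}E, A) \cong \Hom_{\cC}({}^{**}E \act \one, \one).
  \end{equation*}
  Take $E = X \boxtimes \one$ or $E = \one \boxtimes X$. Then ${}^{**}E \act \one$ is naturally isomorphic to ${}^{**}X$ or $X^{**}$, so in both cases the last term is naturally isomorphic to $\Hom_{\cC}(X, \one)$. The first term becomes $\Hom_{\cC}(X, D \otimes D^*)$ or $\Hom_{\cC}(X, {}^*D \otimes D)$, respectively. The Yoneda lemma finishes the proof.
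\end{proof}

\subsection{Characterizations of unimodularity}

We now precompose with the chain $T \dashv H \dashv G$.

\begin{lemma}
  \label{lem:key}
  The functor $U: \ZC \to \cC$ has a left adjoint $L$, and $L$ has the left adjoint $U(-) \otimes D$.
\end{lemma}
\begin{proof}
  Define $L(V) = \Psi^{-1}(T_V \circ H)$, where $\Psi^{-1}$ is a quasi-inverse of the equivalence of Lemma~\ref{lem:center}. Let $M \in \ZC$ and $F = \Psi(M)$. Applying Lemma~\ref{lem:adjoint}(b) to $T \dashv H$ and to $H \dashv G$, and then Lemma~\ref{lem:free}, we get
  \begin{align*}
    \Nat_{\cE}(T_V \circ H, F) & \cong \Nat_{\cE}(T_V, F \circ T) \cong \Hom_{\cC}(V, F(\one)), \\
    \Nat_{\cE}(F, T_V \circ H) & \cong \Nat_{\cE}(F \circ G, T_V) \cong \Hom_{\cC}(F(D), V)
  \end{align*}
  naturally in $V$ and $F$. Since $F = U(M) \otimes (-)$, the first line says that $L \dashv U$, and the second one says that
  \begin{equation}
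    \label{eq:key}
    \Hom_{\ZC}(M, L(V)) \cong \Hom_{\cC}(U(M) \otimes D, V)
  \end{equation}
  naturally in $M$ and $V$.
\end{proof}

By \eqref{eq:key} and Lemma~\ref{lem:invertible}, $U$ also has a right adjoint, namely $R = L(- \otimes D)$.

\begin{theorem}
  \label{thm:main}
  Let $L \dashv U \dashv R$, and consider the conditions:
  \begin{enumerate}
  \item $\cC$ is unimodular;
  \item $L \cong R$;
  \item $L(V^*) \cong L(V)^*$ naturally in $V \in \cC$;
  \item $R(V^*) \cong R(V)^*$ naturally in $V \in \cC$;
  \item $L(\one) \cong L(\one)^*$;
  \item $R(\one) \cong R(\one)^*$;
  \item $\Hom_{\ZC}(\one, L(\one)) \ne 0$;
  \item $\Hom_{\ZC}(R(\one), \one) \ne 0$.
  \end{enumerate}
  The first four are equivalent. If $\one \in \cC$ is simple, then all eight are equivalent.
\end{theorem}
\begin{proof}
  The deduction from \eqref{eq:key} is formal and goes as in \cite{S-unimod}. The functors $L$ and $R$ are isomorphic if and only if their left adjoints $U(-) \otimes D$ and $U$ are. This is the case if $D \cong \one$, and evaluation at the unit object gives the converse. So (1) and (2) are equivalent.

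  By Lemma~\ref{lem:duality}, each of (3) and (4) says that $L(V^*) \cong R(V^*)$ naturally in $V$. This is equivalent to (2), since $(-)^*$ is an anti-equivalence.

  By the same lemma, each of (5) and (6) says that $L(\one) \cong R(\one)$. This follows from (2), and it implies (7) because $\Hom_{\ZC}(\one, R(\one)) \cong \End_{\cC}(\one) \ne 0$. Since $L(\one)^* \cong R(\one)$, taking duals shows that (7) and (8) are equivalent.

  Finally, suppose that $\one$ is simple and that (7) holds. Then $D$ is simple by Lemma~\ref{lem:invertible}, and $\Hom_{\cC}(D, \one) \ne 0$ by \eqref{eq:key}. Hence $D \cong \one$.
\end{proof}

\section{An application to non-simple unit objects}
\label{sec:application}

Conditions (7) and (8) do not imply (1) in general. Indeed, over $\mathbb{C}$, the product of the category of finite-dimensional vector spaces with a non-unimodular finite tensor category satisfies (7) but not (2). Conditions (5) and (6) behave better. To see this, we use one more standard fact, which was not needed above: the unit object is a direct sum $\one_1 \oplus \dotsb \oplus \one_m$ of pairwise non-isomorphic simple objects (see \cite[\S4.3]{EGNO} and \cite[\S2.7]{S-unimod}).

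\begin{corollary}
  Conditions {\rm (1)--(6)} of Theorem~\ref{thm:main} are equivalent whether or not $\one$ is simple.
\end{corollary}
\begin{proof}
  It remains to show that $L(\one) \cong R(\one)$ implies $D \cong \one$. The bijection \eqref{eq:key} is linear by construction, so the assumption gives isomorphisms of vector spaces
  \begin{equation*}
    \Hom_{\cC}(D, \one) \cong \Hom_{\ZC}(\one, L(\one))
    \cong \Hom_{\ZC}(\one, R(\one)) \cong \End_{\cC}(\one).
  \end{equation*}
  By Lemma~\ref{lem:invertible}, $D$ is the direct sum of the $m$ pairwise non-isomorphic simple objects $\one_j \otimes D$. The dimension of the first space is therefore the sum of $\dim_k \End_{\cC}(\one_i)$ over those $i$ for which $\one_i$ is a summand of $D$. The dimension of the last space is the same sum over all $i$. Hence every $\one_i$ is a summand of $D$. Since $D$ has length $m$, we conclude that $D \cong \one$.
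\end{proof}

\begin{thebibliography}{99}

\bibitem{BV}
A.~Brugui\`eres and A.~Virelizier.
\newblock Quantum double of {H}opf monads and categorical centers.
\newblock {\em Trans. Amer. Math. Soc.}, 364(3):1225--1279, 2012.

\bibitem{CMZ}
S.~Caenepeel, G.~Militaru, and S.~Zhu.
\newblock {\em Frobenius and separable functors for generalized module categories and nonlinear equations}, volume 1787 of {\em Lecture Notes in Mathematics}.
\newblock Springer-Verlag, Berlin, 2002.

\bibitem{DS}
B.~Day and R.~Street.
\newblock Centres of monoidal categories of functors.
\newblock In {\em Categories in algebra, geometry and mathematical physics}, volume 431 of {\em Contemp. Math.}, pages 187--202. Amer. Math. Soc., 2007.

\bibitem{Deligne}
P.~Deligne.
\newblock Cat\'egories tannakiennes.
\newblock In {\em The {G}rothendieck {F}estschrift, {V}ol.\ {II}}, volume~87 of {\em Progr. Math.}, pages 111--195. Birkh\"auser, 1990.

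\bibitem{DSPS}
C.~L. Douglas, C.~Schommer-Pries, and N.~Snyder.
\newblock The balanced tensor product of module categories.
\newblock {\em Kyoto J. Math.}, 59(1):167--179, 2019.

\bibitem{ES}
P.~Etingof.
\newblock Eigenvalues of the squared antipode in finite dimensional weak {H}opf algebras.
\newblock With an appendix by G.~Schaumann. {\tt arXiv:1805.09395}, 2018.

\bibitem{EGNO}
P.~Etingof, S.~Gelaki, D.~Nikshych, and V.~Ostrik.
\newblock {\em Tensor categories}, volume 205 of {\em Mathematical Surveys and Monographs}.
\newblock Amer. Math. Soc., 2015.

\bibitem{ENO}
P.~Etingof, D.~Nikshych, and V.~Ostrik.
\newblock An analogue of {R}adford's {$S^4$} formula for finite tensor categories.
\newblock {\em Int. Math. Res. Not.}, (54):2915--2933, 2004.

\bibitem{EO}
P.~Etingof and V.~Ostrik.
\newblock Finite tensor categories.
\newblock {\em Mosc. Math. J.}, 4(3):627--654, 2004.

\bibitem{FGJS}
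J.~Fuchs, C.~Galindo, D.~Jaklitsch, and C.~Schweigert.
\newblock Spherical {M}orita contexts and relative {S}erre functors.
\newblock {\tt arXiv:2207.07031}, 2022.

\bibitem{FSS}
J.~Fuchs, G.~Schaumann, and C.~Schweigert.
\newblock Eilenberg-{W}atts calculus for finite categories and a bimodule {R}adford {$S^4$} theorem.
\newblock {\em Trans. Amer. Math. Soc.}, 373(1):1--40, 2020.

\bibitem{S-unimod}
K.~Shimizu.
\newblock On unimodular finite tensor categories.
\newblock {\em Int. Math. Res. Not.}, (1):277--322, 2017. {\tt arXiv:1402.3482}.

\bibitem{S-relative}
K.~Shimizu.
\newblock The relative modular object and {F}robenius extensions of finite {H}opf algebras.
\newblock {\em J. Algebra}, 471:75--112, 2017.

\bibitem{S-ribbon}
K.~Shimizu.
\newblock Ribbon structures of the {D}rinfeld center of a finite tensor category.
\newblock {\tt arXiv:1707.09691}, 2017.

\bibitem{S-Serre}
K.~Shimizu.
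\newblock Relative {S}erre functor for comodule algebras.
\newblock {\tt arXiv:1904.00376}, 2019.

\bibitem{S-monad}
K.~Shimizu.
\newblock Nakayama functor for monads on finite abelian categories.
\newblock {\tt arXiv:2208.08203}, 2022.

\end{thebibliography}

\end{document}
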